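\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\F}{\mathbb F_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sh}{Sh}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{On the covering radius and the shadow of a self-dual code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1995 Elkies classified the unimodular lattices and the self-dual codes whose shadows are longest or second longest, and asked what happens for shorter shadows. We solve this problem for binary codes, with the exact constant. If a self-dual code of length $n$ has no words of weight $2$ and its shadow has minimal weight $n/2-4k$, then $n\leq 22k$, with equality only for the direct sum of $k$ copies of the shorter Golay code. More generally, we prove that the covering radius of such a code is at most $7n/22$, with the same case of equality.
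\end{abstract}

\maketitle

\pagestyle{plain}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec:1}

Let $C\subset\F^n$ be a linear code, and denote by $|x|$ the Hamming weight of $x\in\F^n$. The \emph{covering radius} of $C$ is the largest minimal weight of a coset:
\begin{equation}\label{eq:rho}
\rho(C)=\max_{x\in\F^n}\,\min_{c\in C}\,|x+c|\,.
\end{equation}
The code is called \emph{self-dual} if $C=C^\perp$ for the standard scalar product. In this case $C$ has a distinguished coset, the \emph{shadow} of Conway and Sloane \cite{CS90}:
\begin{equation}\label{eq:shadow}
\Sh(C)=\big\{x\in\F^n\,\big|\, x\cdot c\equiv \tfrac12|c| \bmod 2\ \text{ for all } c\in C\big\}\,.
\end{equation}
All weights in the shadow are congruent to $n/2$ modulo $4$. Hence its minimal weight $\sigma(C)$ can be written as
\begin{equation}\label{eq:defect}
\sigma(C)=\frac n2-4k(C)\,,\qquad k(C)\in\Z\,.
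\end{equation}
We call $k(C)$ the \emph{defect} of $C$. It is additive under direct sums, and it vanishes for the code $i_2=\{00,11\}$. Every word of weight $2$ in a self-dual code generates a direct summand $i_2$. It is therefore enough to study the codes with no such words, which we call \emph{reduced}.

The codes of defect at most $1$ were found by Elkies.

\begin{theorem}[\cite{E2}]\label{thm:elkies}
A reduced self-dual code of positive length has defect at least $1$. Up to equivalence there are seven such codes of defect $1$, one in each of the lengths $8,12,14,16,18,20,22$.
\end{theorem}

The code of length $22$ in this list is the \emph{shorter Golay code} $g_{22}$ (see Example \ref{ex:golay}).

The same notions exist for a positive definite unimodular lattice $L$ of rank $n$. A vector $w\in L$ is \emph{characteristic} if $(w,v)\equiv(v,v)\bmod 2$ for all $v\in L$. The smallest norm $(w,w)$ of a characteristic vector has the form $n-8k$, and we again call $k$ the defect. Elkies proved that $k=0$ only for $\Z^n$ \cite{E1}, and that a lattice of defect $1$ with no vectors of norm $1$ has rank at most $23$ \cite{E2}. He then asked whether, for every $k$, the rank of a lattice of defect $k$ with no vectors of norm $1$ is bounded by some number $N_k$. By Construction A, which preserves the defect, this question contains the corresponding one for codes: how long can a reduced self-dual code of defect $k$ be?

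The published results that we know of concern small values of $k$. Gaulter \cite{G1} proved that $N_2\leq 2907$ and $N_3\leq 8388630$, and he improved the first bound in \cite{G2}. For $k=2$, Nebe and Venkov \cite{NV} obtained the sharp bound $46$ for lattices without roots, and Bachoc and Gaborit \cite{BG} obtained the bound $44$ for codes of minimal weight $6$. These proofs use theta series or weight enumerators.

Since $\sigma(C)\leq\rho(C)$, one may also try to bound the covering radius. However, for self-dual codes of fixed minimal weight, the standard estimates (the redundancy bound, Delsarte's external distance bound, the Norse bounds; see \cite{CHLL}) give in general only $n/2-o(n)$. Delsarte's bound gives $n/4$ for doubly even codes, but the shadow of such a code is the code itself.

In the present paper we determine the exact bound for codes, for every value of the defect. It follows from a sharp inequality which holds for all cosets (cf. Theorem \ref{thm:final}).

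\begin{theorem}\label{thm:main}
Let $C$ be a reduced self-dual code of length $n>0$. Then
\begin{equation}\label{eq:main}
\rho(C)\leq\frac{7n}{22}\qquad\text{and}\qquad n\leq 22\,k(C)\,.
\end{equation}
Moreover, the following conditions are equivalent:
\begin{enumerate}[(i)]
\item $\rho(C)=7n/22$;
\item $n=22\,k(C)$;
\item $C$ is equivalent to a direct sum of copies of $g_{22}$.
\end{enumerate}
\end{theorem}

As a consequence, the longest possible shadow of a reduced self-dual code of length $n\geq12$ has minimal weight exactly $n/2-4\lceil n/22\rceil$ (Corollary \ref{cor:length}). We also obtain the exact answer to Elkies' question for the lattices which contain an orthogonal frame of roots (cf. Corollary \ref{cor:lattice}).

\begin{theorem}\label{thm:lattice-intro}
Let $L$ be a unimodular lattice of rank $n$ and defect $k$, with no vectors of norm $1$. If $L$ contains $n$ pairwise orthogonal vectors of norm $2$, then $n\leq22k$. For each $k\geq1$, equality holds for exactly one such lattice, up to isometry.
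\end{theorem}

The proof of Theorem \ref{thm:main} is combinatorial and has two steps. First, we shorten $C$ on the support of a coset leader. By self-duality the resulting code has no zero coordinate, and the minimality of the leader bounds its \emph{maximal} weight from above. In other words, it is a good anticode in the sense of Farrell \cite{F}. Second, we prove the following inequality for anticodes (cf. Theorem \ref{thm:anticode}).

\begin{theorem}\label{thm:anticode-intro}
Let $B$ be a linear code of length $t$, dimension $\kappa$ and maximal weight $\delta$, with no zero coordinate. Then, for every integer $j\geq1$,
\begin{equation}\label{eq:anticode-intro}
2^j\kappa\leq t+\big((j-1)2^j+1\big)(2\delta-t)\,.
\end{equation}
\end{theorem}

Inequality \eqref{eq:anticode-intro} refines the estimate $2\delta\geq t$, which is the averaging argument behind the first Norse bound of Helleseth, Kl{\o}ve and Mykkeltveit \cite{HKM}. Its proof uses the sum-free sets introduced by Crowston, Gutin, Jones, Kim and Ruzsa \cite{CGJKR} (see also \cite{Cetal}) in their work on systems of linear equations over $\F$. Both the link between sum-free sets and weights and the idea of passing to the quotient by a maximal sum-free set come from that work. What we add to it is an exact count along the whole chain of quotients, and the description of the case of equality. The constant $22=7+15$ comes from the simplex code of length $15$, which is extremal in \eqref{eq:anticode-intro}.

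Our method needs coordinates, and it does not determine $N_k$ for arbitrary lattices. The direct sums of copies of the shorter Leech lattice, which has rank $23$ and defect $1$, show that Theorem \ref{thm:lattice-intro} fails without the assumption on the frame. We do not know whether $N_k=23k$.

\medskip

The paper is organized as follows. In Section \ref{sec:2} we collect the facts on codes and shadows that we need. Section \ref{sec:3} deals with sum-free sets and contains the proof of the anticode inequality, together with its case of equality (Proposition \ref{prop:equality}). In Section \ref{sec:4} we bound the covering radius of any code which contains its dual, provided that the dual has no words of weight $2$ (Theorem \ref{thm:cover}). In Section \ref{sec:5} we identify the extremal codes and derive the results on shadows and lattices.

All codes are binary and linear, and two codes are called equivalent if they differ by a permutation of the coordinates.

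%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Codes and shadows}\label{sec:2}

The material of this section is standard, see \cite{MS,CS90}.

%%%
\subsection{Shortened and punctured codes}

Let $X$ be a finite set of coordinates. We identify a vector of $\F^X$ with its support, and we write $\one_X$, or $\one$, for the vector with support $X$. Given a partition $X=S\sqcup T$, we write $c=(c_S,c_T)$ for $c\in\F^X$. A code $C\subset\F^X$ defines two codes in $\F^T$, the \emph{punctured} and the \emph{shortened} code:
$$
C_T=\{c_T\,|\,c\in C\}\,,\qquad C^T=\{c_T\,|\,c\in C,\ c_S=0\}\,.
$$
We say that a code has \emph{full support} if no coordinate vanishes identically on it. This means that its dual has no word of weight $1$.

\begin{lemma}\label{lem:duality}
In $\F^T$ we have $(C^T)^\perp=(C^\perp)_T$.
\end{lemma}
\begin{proof}
A vector $b\in\F^T$ is orthogonal to $(C^\perp)_T$ if and only if $(0,b)\in(C^\perp)^\perp=C$, that is, if and only if $b\in C^T$.
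\end{proof}

%%%
\subsection{Simplex and Hamming codes}\label{sec:2.2}

Let $Q$ be the set of nonzero vectors of a $j$-dimensional vector space over $\F$. The \emph{simplex code} of dimension $j$ is the code $\Sigma\subset\F^Q$ formed by the restrictions to $Q$ of the linear functionals. Its length is $2^j-1$, and all its nonzero words have weight $2^{j-1}$. The \emph{Hamming code} $H=\Sigma^\perp$ consists of the subsets of $Q$ with sum zero.

We shall use the case $j=4$. The sets of nonzero vectors of the subspaces of dimension $2$ and $3$ are called \emph{lines} and \emph{planes}; they have $3$ and $7$ elements. The following facts are immediate.
\begin{enumerate}[(a)]
\item The nonzero words of $\Sigma$ are the complements of the planes. Lines, planes and $\one_Q$ belong to $H$, and $\Sigma\subset H$.
\item The nonzero words of $H$ have weight at least $3$, and those of weight $3$ are the lines.
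\item The lines span $H$. Indeed, if we add to a nonzero word of $H$ the line through two of its points, its weight decreases.
\end{enumerate}

%%%
\subsection{Shadows of self-dual codes}

Let $C\subset\F^n$ be self-dual. All its words have even weight, and the map $c\mapsto\frac12|c|\bmod2$ is linear on $C$. Hence the shadow \eqref{eq:shadow} is a coset of $C^\perp=C$, and
\begin{equation}\label{eq:sigma-rho}
\sigma(C)\leq\rho(C)\,.
\end{equation}
The congruence $|x|\equiv n/2\bmod 4$ for $x\in\Sh(C)$ is proved in \cite{CS90} (for a doubly even code it says that $8$ divides $n$). The shadow of a direct sum is the product of the shadows. Therefore $\sigma$ and $k$ are additive, and so is $\rho$.

\begin{example}\label{ex:golay}
Let $g_{24}$ be the extended Golay code, which is self-dual and doubly even, of minimal weight $8$. The \emph{shorter Golay code} is
$$
g_{22}=\big\{c\in\F^{22}\,\big|\,(c,0,0)\in g_{24}\ \text{ or }\ (c,1,1)\in g_{24}\big\}\,.
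$$
It is self-dual, of minimal weight $6$. Its shadow consists of the vectors $x$ such that $(x,0,1)$ or $(x,1,0)$ lies in $g_{24}$. Thus $\sigma(g_{22})=7$ and $k(g_{22})=1$.
\end{example}

\begin{proposition}[\cite{PS}]\label{prop:unique}
Every self-dual code of length $22$ and minimal weight at least $6$ is equivalent to $g_{22}$.
\end{proposition}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Sum-free sets and anticodes}\label{sec:3}

%%%
\subsection{Sum-free sets}

Let $V$ be a finite-dimensional vector space over $\F$ and let $M\subset V\setminus\{0\}$. We denote by $\langle M\rangle$ the span of $M$, and by $\rk M$ its dimension.

\begin{definition}[cf. \cite{CGJKR}]\label{def:sumfree}
A subset $K\subset M$ is \emph{sum-free in} $M$ if no sum of two or more distinct elements of $K$ lies in $M\cup\{0\}$. We let $\alpha(M)$ be the largest cardinality of such a subset.
\end{definition}

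Every one-element subset is sum-free. A sum-free set $K$ is linearly independent, and
\begin{equation}\label{eq:closed}
\langle K\rangle\cap M=K\,.
\end{equation}

\begin{lemma}[cf. \cite{CGJKR}]\label{lem:quotient}
Let $K$ be sum-free in $M$ and maximal with respect to inclusion. Let $\pi:V\to V/\langle K\rangle$ be the projection and let $M'=\pi(M\setminus K)$. Then:
\begin{enumerate}[(a)]
\item $0\notin M'$ and $\rk M'=\rk M-|K|$;
\item each element of $M'$ has at least two preimages in $M$, so that $|M|\geq|K|+2|M'|$;
\item if we choose one preimage in $M$ for each element of a set which is sum-free in $M'$, we get a set which is sum-free in $M$. In particular, $\alpha(M')\leq\alpha(M)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from \eqref{eq:closed} and the linear independence of $K$.

Let $v\in M\setminus K$. By maximality, some sum of two or more distinct elements of $K\cup\{v\}$ lies in $M\cup\{0\}$. As $K$ is sum-free, this sum has the form $v+u$ with $0\neq u\in\langle K\rangle$. It is nonzero by \eqref{eq:closed}. Hence $v+u$ is a second preimage of $\pi(v)$ in $M$, which proves (b).

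Part (c) holds because $\pi$ maps $M\cup\{0\}$ to $M'\cup\{0\}$.
\end{proof}

%%%
\subsection{The rank inequality}

For $j\geq1$ we put
\begin{equation}\label{eq:aj}
a_j=\sum_{i=0}^{j-1}(2^j-2^i)=(j-1)2^j+1\,.
\end{equation}
In particular, $a_3=17$.

\begin{proposition}\label{prop:rank}
For every $j\geq1$ we have $2^j\rk M\leq|M|+a_j\,\alpha(M)$.
\end{proposition}
\begin{proof}
Let $M_0=M$. As long as $M_i$ is not empty, choose a maximal sum-free subset $K_i\subset M_i$, and let $M_{i+1}=M_i'$ be the set given by Lemma \ref{lem:quotient}. Since $K_i\neq\emptyset$, the rank drops at each step and the process stops. Put $k_i=|K_i|$, and $k_i=0$ after the last step. Parts (a), (b) and (c) of Lemma \ref{lem:quotient} give, respectively,
$$
\rk M=\sum_{i\geq0}k_i\,,\qquad |M|\geq\sum_{i\geq0}2^ik_i\,,\qquad k_i\leq\alpha(M)\,.
$$
Consequently,
\begin{equation}\label{eq:chain}
2^j\rk M-|M|\leq\sum_{i\geq0}(2^j-2^i)k_i\leq\sum_{i=0}^{j-1}(2^j-2^i)k_i\leq a_j\,\alpha(M)\,. \qedhere
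\end{equation}
\end{proof}

Next we describe the extremal sets that will occur in Section \ref{sec:5}.

\begin{proposition}\label{prop:equality}
Let $j,m\geq1$ and assume that
$$
\alpha(M)\leq m\,,\qquad\rk M=jm\,,\qquad|M|\leq(2^j-1)m\,.
$$
Then there are subspaces $U_1,\dots,U_m\subset V$ of dimension $j$, whose sum is direct, such that $M\cup\{0\}=U_1\cup\dots\cup U_m$.
\end{proposition}
\begin{proof}
We argue by induction on $j$. For $j=1$ the set $M$ is a basis of $\langle M\rangle$, and there is nothing to prove. Let $j\geq2$.

By assumption, the left hand side of \eqref{eq:chain} is at least $2^jjm-(2^j-1)m=a_jm$, while the right hand side is at most $a_jm$. Thus all the inequalities in \eqref{eq:chain} are equalities, and we get $|M|=(2^j-1)m$ and $k_0=m$. Let $K=K_0$, and let $\pi$ and $M'$ be as in Lemma \ref{lem:quotient}. By that lemma,
$$
\alpha(M')\leq m\,,\qquad\rk M'=(j-1)m\,,\qquad|M'|\leq\tfrac12(|M|-m)=(2^{j-1}-1)m\,.
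$$
By the inductive hypothesis, $M'=P_1\sqcup\dots\sqcup P_m$, where the sets $P_l\cup\{0\}$ are subspaces of dimension $j-1$ whose sum is direct. In particular $|M|=|K|+2|M'|$, so that each $p\in M'$ has exactly two preimages in $M$. We denote their sum by $u(p)$. We shall use twice the following consequence of the direct sum decomposition:
\begin{enumerate}
\item[$(*)$] if $z\in M\cup\{0\}$, then $\pi(z)$ has a nonzero component in at most one of the subspaces $P_l\cup\{0\}$.
\end{enumerate}

We first show that $u$ is constant on each $P_l$. Choose any elements $p_l\in P_l$ and preimages $v_l\in M$, for $l=1,\dots,m$. The set $\{p_1,\dots,p_m\}$ is sum-free in $M'$, so $\{v_1,\dots,v_m\}$ is sum-free in $M$. Let $e\in K$. Since $\alpha(M)\leq m$, the set $\{e,v_1,\dots,v_m\}$ is not sum-free. Hence
$$
e+\sum_{l\in J}v_l\in M\cup\{0\}
$$
for some nonempty set $J$ of indices. By $(*)$, the set $J$ consists of a single index $l$. Then $e+v_l$ is the second preimage of $p_l$, that is, $u(p_l)=e$. We have shown that each of the $m$ elements of $K$ occurs among $u(p_1),\dots,u(p_m)$. Therefore these are exactly the elements of $K$, in some order. Changing one $p_l$ and keeping the others fixed, we see that $u$ takes a constant value $e_l$ on $P_l$, and that $K=\{e_1,\dots,e_m\}$.

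Let $Q_l$ consist of $e_l$ and of the preimages of $P_l$ in $M$. Then $|Q_l|=2^j-1$, and $M$ is the disjoint union of the $Q_l$. We claim that $v+v'\in Q_l$ for distinct $v,v'\in Q_l$. If one of them is $e_l$, or if $\pi(v)=\pi(v')$, this follows from the previous paragraph. Otherwise $\pi(v)$, $\pi(v')$ and $\pi(v+v')$ all lie in $P_l$. The set $\{v,v'\}\cup\{v_i\,|\,i\neq l\}$ has $m+1$ elements, so some sum of two or more of them lies in $M\cup\{0\}$. By $(*)$ this sum can only be $v+v'$. Thus $v+v'$ is an element of $M$ whose image lies in $P_l$, and the claim is proved.

It follows that $U_l=Q_l\cup\{0\}$ is a subspace of dimension $j$. The sum of these subspaces is direct, because $\rk M=jm$.
\end{proof}

%%%
\subsection{The anticode inequality}

Let $B$ be a code of length $t\geq1$ and dimension $\kappa$, with full support. Let $g_1,\dots,g_t\in V=\F^\kappa$ be the columns of a generator matrix. They are nonzero, they span $V$, and the words of $B$ are the vectors $(\varphi(g_1),\dots,\varphi(g_t))$ with $\varphi\in V^*$. We denote by $M(B)$ the set of distinct columns, so that
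\begin{equation}\label{eq:MB}
\rk M(B)=\kappa\,,\qquad|M(B)|\leq t\,.
\end{equation}
Let $\delta$ be the maximal weight of a word of $B$.

\begin{lemma}[cf. \cite{CGJKR}]\label{lem:average}
We have $\alpha(M(B))\leq2\delta-t$.
\end{lemma}
\begin{proof}
Let $K$ be sum-free in $M(B)$. Since $K$ is linearly independent, the affine space
$$
A=\{\varphi\in V^*\,|\,\varphi(v)=1\ \text{ for all } v\in K\}
$$
is not empty. If $g_i\in K$, then $\varphi(g_i)=1$ for every $\varphi\in A$. If $g_i\notin K$, then $g_i\notin\langle K\rangle$ by \eqref{eq:closed}, and $\varphi(g_i)=1$ for exactly half of the elements $\varphi\in A$. The average weight of the words corresponding to $A$ is therefore at least $(t+|K|)/2$. This average cannot exceed $\delta$.
\end{proof}

\begin{theorem}\label{thm:anticode}
For every $j\geq1$ we have $2^j\kappa\leq t+a_j(2\delta-t)$.
\end{theorem}
\begin{proof}
Apply Proposition \ref{prop:rank} to $M(B)$, and use \eqref{eq:MB} and Lemma \ref{lem:average}.
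\end{proof}

\begin{remark}\label{rem:sharp}
Equality holds in Theorem \ref{thm:anticode} for every direct sum of simplex codes of dimensions $j$ and $j+1$. Indeed, $\kappa$, $t$ and $\delta$ are additive, and a simplex code has $2\delta-t=1$.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The covering radius of codes containing their dual}\label{sec:4}

%%%
\subsection{The anticode of a coset leader}

In this section $C\subset\F^n$, $n>0$, is a code such that $C^\perp\subset C$ and $C^\perp$ has no words of weight $2$. We put $r=\dim C^\perp$. The words of $C^\perp$ are orthogonal to themselves, so they have even weight. Equivalently,
\begin{equation}\label{eq:one}
\one\in C\,.
\end{equation}

Let $x$ be a \emph{coset leader}, i.e.\ a vector of minimal weight in $x+C$. Let $S$ be its support, let $s=|S|$, and let $T$ be the complement of $S$. The condition $|x+c|\geq|x|$ can be written as
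\begin{equation}\label{eq:leader}
|c_S|\leq|c_T|\qquad\text{for all } c\in C\,.
\end{equation}
In particular, no nonzero word of $C$ is supported in $S$, and $T$ is not empty by \eqref{eq:one}.

\begin{lemma}\label{lem:shortened}
The shortened code $B=C^T$ has the following properties:
\begin{enumerate}[(a)]
\item its length is $t=n-s$ and its dimension is $\kappa=n-r-s$;
\item it has full support;
\item its maximal weight $\delta$ satisfies $2\delta-t\leq n-3s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $C^\perp\subset C$, no nonzero word of $C^\perp$ is supported in $S$. Hence the restriction map $C\to\F^S$ is surjective. Its kernel is isomorphic to $B$, which proves (a).

Suppose that $B^\perp$ has a word of weight $1$. By Lemma \ref{lem:duality} there is $c\in C^\perp$ with $|c_T|=1$. As $c\in C$, inequality \eqref{eq:leader} gives $|c|\leq2$. But $c$ is nonzero and has even weight, so $|c|=2$, contrary to our assumption. This proves (b).

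Finally, let $b\in B$. By \eqref{eq:one}, the vector $(\one_S,\one_T+b)$ lies in $C$. Applying \eqref{eq:leader} to it we get $s\leq t-|b|$. Thus $\delta\leq t-s$, and $2\delta-t\leq t-2s=n-3s$.
\end{proof}

%%%
\subsection{The upper bound}

\begin{theorem}\label{thm:cover}
Let $C\subset\F^n$ be a code which contains its dual, and assume that $C^\perp$ has no words of weight $2$. Then
\begin{equation}\label{eq:cover}
\rho(C)\leq\frac{5n+4\dim C^\perp}{22}\,.
\end{equation}
\end{theorem}
\begin{proof}
Take a coset leader of weight $s=\rho(C)$. By Lemma \ref{lem:shortened}(b) we can apply Theorem \ref{thm:anticode} to the code $B$. For $j=3$ it reads $8\kappa\leq t+17(2\delta-t)$. By parts (a) and (c) of the same lemma, we obtain
$$
8(n-r-s)\leq(n-s)+17(n-3s)\,,
$$
which is the same as $44s\leq10n+8r$.
\end{proof}

\begin{corollary}\label{cor:cover}
A self-dual code $C$ of length $n$ with exactly $A_2$ words of weight $2$ satisfies
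$$
\rho(C)\leq\frac{7n+8A_2}{22}\,.
$$
\end{corollary}
\begin{proof}
For $A_2=0$ this is \eqref{eq:cover} with $\dim C^\perp=n/2$. In general $C$ is the direct sum of a reduced code of length $n-2A_2$ and of $A_2$ copies of $i_2$, and $\rho(i_2)=1$.
\end{proof}

\begin{remark}\label{rem:third}
If we use only the trivial inequality $2\delta\geq t$ in place of Theorem \ref{thm:anticode}, then Lemma \ref{lem:shortened} gives $\rho(C)\leq n/3$. For a reduced self-dual code this already implies $n\leq24\,k(C)$. Section \ref{sec:3} is needed to reach the exact constant.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Characterization of the extremal codes}\label{sec:5}

%%%
\subsection{The case of equality}

\begin{proposition}\label{prop:golay}
Let $C$ be a reduced self-dual code of length $n>0$ with $\rho(C)=7n/22$. Then $C$ is equivalent to a direct sum of copies of $g_{22}$.
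\end{proposition}
\begin{proof}
We have $n=22m$ and $\rho(C)=7m$ for some integer $m\geq1$. Take a coset leader of weight $s=7m$, and keep the notation of Section \ref{sec:4}. By Lemma \ref{lem:shortened},
$$
t=15m\,,\qquad\kappa=4m\,,\qquad2\delta-t\leq m\,.
$$
In view of \eqref{eq:MB} and Lemma \ref{lem:average}, the set $M(B)$ satisfies the assumptions of Proposition \ref{prop:equality} with $j=4$. So it is the set of nonzero vectors in the union of $m$ subspaces of dimension $4$ whose sum is direct. In particular it has $15m$ elements, and the columns of $B$ are distinct. This means that
$$
T=T_1\sqcup\dots\sqcup T_m\,,\qquad B=\Sigma_1\oplus\dots\oplus\Sigma_m\,,\qquad B^\perp=H_1\oplus\dots\oplus H_m\,,
$$
where $\Sigma_l\subset\F^{T_l}$ is a simplex code of dimension $4$ and $H_l$ is the corresponding Hamming code.

The restriction map $C\to\F^T$ is injective by \eqref{eq:leader}, and its image is $B^\perp$ by Lemma \ref{lem:duality}. Hence there is a linear map $\psi:B^\perp\to\F^S$ such that
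\begin{equation}\label{eq:graph}
C=\{(\psi(h),h)\,|\,h\in B^\perp\}\,.
\end{equation}
By the definition of $B$, by \eqref{eq:leader} and by \eqref{eq:one}, we have
\begin{equation}\label{eq:psi}
\ker\psi=B\,,\qquad|\psi(h)|\leq|h|\,,\qquad\psi(\one_T)=\one_S\,.
\end{equation}

Let $S_l$ be the support of $\psi(\one_{T_l})$. Every plane $p\subset T_l$ is congruent to $\one_{T_l}$ modulo $\Sigma_l$ (see Section \ref{sec:2.2}). Thus $\psi(p)=\one_{S_l}$, and $|S_l|\leq7$ by \eqref{eq:psi}. On the other hand, the sum of the $m$ vectors $\one_{S_l}$ is $\one_S$, which has weight $7m$. It follows that the sets $S_l$ have exactly $7$ elements and form a partition of $S$.

Now let $h\subset T_l$ be a line, and choose a plane $p\subset T_l$ containing it. Then
$$
\psi(h)+\psi(p+h)=\one_{S_l}\,,\qquad|\psi(h)|\leq3\,,\qquad|\psi(p+h)|\leq4\,.
$$
Since $|S_l|=7$, this is possible only if
\begin{equation}\label{eq:line}
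\psi(h)\subset S_l\qquad\text{and}\qquad|\psi(h)|=3\,.
\end{equation}
The lines span $H_l$, so $\psi(H_l)\subset\F^{S_l}$. By \eqref{eq:graph} we conclude that $C=C_1\oplus\dots\oplus C_m$, where
$$
C_l=\{(\psi(h),h)\,|\,h\in H_l\}\subset\F^{S_l\sqcup T_l}\,.
$$
Each $C_l$ is a reduced self-dual code of length $22$.

It remains to exclude words of weight $4$ in $C_l$. If $(\psi(h),h)$ is such a word, then $h$ is a nonzero word of $H_l$, so $|h|=3$ or $|h|=4$. In the first case $h$ is a line, and the word has weight $6$ by \eqref{eq:line}. In the second case $\psi(h)=0$, so $h\in\Sigma_l$ and $|h|=8$. Both cases are contradictory. Hence $C_l$ has minimal weight at least $6$, and it is equivalent to $g_{22}$ by Proposition \ref{prop:unique}.
\end{proof}

%%%
\subsection{The main theorem}

We can now prove Theorem \ref{thm:main}.

\begin{theorem}\label{thm:final}
A reduced self-dual code $C$ of length $n>0$ satisfies $\rho(C)\leq7n/22$ and $n\leq22\,k(C)$, and the following are equivalent:
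\begin{enumerate}[(i)]
\item $\rho(C)=7n/22$;
\item $n=22\,k(C)$;
\item $C$ is equivalent to a direct sum of copies of $g_{22}$.
\end{enumerate}
\end{theorem}
\begin{proof}
By \eqref{eq:defect}, \eqref{eq:sigma-rho} and Corollary \ref{cor:cover},
$$
\frac n2-4k(C)\leq\rho(C)\leq\frac{7n}{22}=\frac n2-\frac{4n}{22}\,.
$$
This gives both inequalities, and it shows that (ii) implies (i). By Proposition \ref{prop:golay}, (i) implies (iii). Finally, (iii) implies (ii) by Example \ref{ex:golay} and the additivity of the defect.
\end{proof}

\begin{corollary}\label{cor:length}
For every even $n\geq12$, the largest value of $\sigma(C)$ among the reduced self-dual codes $C$ of length $n$ is
$$
\frac n2-4\Big\lceil\frac n{22}\Big\rceil\,.
$$
\end{corollary}
\begin{proof}
Let $k=\lceil n/22\rceil$. By Theorem \ref{thm:final}, every such code has defect at least $k$. Conversely, $n$ is an even number with $12k\leq n\leq22k$, so it is a sum of $k$ numbers from the list $12,14,\dots,22$. The direct sum of the corresponding codes of Theorem \ref{thm:elkies} is reduced and has defect $k$.
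\end{proof}

%%%
\subsection{Lattices with a frame of roots}

Recall that Construction A assigns to a self-dual code $C\subset\F^n$ the unimodular lattice
$$
L_C=\big\{x/\sqrt2\,\big|\,x\in\Z^n,\ x\bmod2\in C\big\}\,.
$$

\begin{corollary}\label{cor:lattice}
Let $L$ be a unimodular lattice of rank $n>0$ and defect $k$, which has no vectors of norm $1$ and contains $n$ pairwise orthogonal vectors of norm $2$. Then $n\leq22k$, with equality if and only if $L$ is isometric to the orthogonal sum of $k$ copies of $L_{g_{22}}$.
\end{corollary}
\begin{proof}
In suitable orthonormal coordinates we have $\sqrt2\,\Z^n\subset L=L^*\subset\frac1{\sqrt2}\Z^n$. Hence $L=L_C$ for a self-dual code $C$. A word of weight $2$ would give a vector of norm $1$, so $C$ is reduced.

A characteristic vector has even scalar product with all of $\sqrt2\,\Z^n$, so it has the form $w=\sqrt2\,z$ with $z\in\Z^n$. Let $v=x/\sqrt2\in L$ and $c=x\bmod2$. Then $(w,v)=z\cdot x$, while $(v,v)\equiv\frac12|c|\bmod2$. Thus $w$ is characteristic if and only if $z\bmod2\in\Sh(C)$. The smallest norm of a characteristic vector is therefore $2\sigma(C)=n-8k(C)$, that is, $k=k(C)$. The claim now follows from Theorem \ref{thm:final}, since Construction A takes direct sums to orthogonal sums.
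\end{proof}

\end{document}
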